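\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}

\begin{document}

\title[A short proof of the spectral Geroch theorem]{A short proof of the spectral Geroch theorem for noncompact area enlargeable summands}
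\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C21, 53C27, 53C23, 58J20}
\keywords{scalar curvature, area enlargeability, spectral constant, Kato inequality, connected sum}

\begin{abstract}
Liu proved that, on a complete area enlargeable $m$-manifold, the operator $-\Delta+\gamma\scal$ has no positive lower bound when $\gamma>(m-1)/(4m)$. Liu also proved that a connected sum with an area enlargeable manifold is area enlargeable exactly when the other summand has a spin covering. We give short proofs of both theorems in full generality. The only index theorem used is that of Atiyah and Singer on closed manifolds. Odd dimensions are handled by a product with a circle, and the sharp constant survives because the Kato inequality is applied along the slices. The covering of the connected sum is a fiber product.
\end{abstract}

\maketitle

\section{Introduction}

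A manifold is area enlargeable if, whatever its metric, its spin coverings can be wrapped around the sphere by maps that shrink areas as much as we please (Definition~\ref{def:enlargeable}). Gromov and Lawson \cite{GL83} showed that no complete metric on such a manifold has positive scalar curvature. The basic example is the torus $\T^m$, for which this statement is the Geroch conjecture \cite{SY79,GL80}.

The obstruction persists on $\T^m\#X$ even for noncompact $X$. This is due to Chodosh and Li \cite{CL24} when $3\le m\le7$, and to Wang and Zhang \cite{WZ22} when $X$ is spin; see also Su \cite{Su26}. Chai and Sun \cite{CS26} gave a spectral version for $3\le m\le7$. Liu \cite{Liu26a} obtained one in every dimension, under a spin hypothesis, and allowed both summands to be noncompact. Our purpose is to simplify the proofs of Liu's results, which we now state.

For a Riemannian manifold $(M,g)$ of dimension $m\ge2$ and $\gamma\in\R$, put
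\[
Q_\gamma(u)=\int_M\bigl(|du|^2+\gamma\scal_g u^2\bigr),\qquad
\Lambda_\gamma(g)=\inf_{0\ne u\in C_c^\infty(M)}\frac{Q_\gamma(u)}{\int_Mu^2},\qquad
\gamma_m=\frac{m-1}{4m}.
\]

\begin{mainthm}\label{thm:A}
If $g$ is a complete metric on an area enlargeable $m$-manifold and $\gamma>\gamma_m$, then $\Lambda_\gamma(g)\le0$.
\end{mainthm}

The second theorem determines the connected sums to which the first applies.

\begin{mainthm}\label{thm:B}
Suppose that $M_1$ is area enlargeable and that $M_2$ is an oriented manifold of the same dimension. Neither need be compact. Then each of the following conditions implies the other two:
\begin{enumerate}
\item[(i)] $M_1\#M_2$ is area enlargeable;
\item[(ii)] some covering of $M_2$ is spin;
\item[(iii)] $M_2$ has spin universal covering.
\end{enumerate}
\end{mainthm}

\begin{maincor}\label{cor:C}
Assume that these conditions hold, and let $g$ be a complete metric on $M_1\#M_2$. Then $\scal_g$ is not everywhere positive, and $\Lambda_\gamma(g)\le0$ for all $\gamma>\gamma_m$. If $\inf\scal_g>-\infty$, then $\Lambda_{\gamma_m}(g)\le0$ as well.
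\end{maincor}

The last result describes what happens at $\gamma_m$. We include Liu's short argument for completeness and claim no simplification of it.

\begin{mainthm}\label{thm:D}
\leavevmode
\begin{enumerate}
\item[(i)] Theorem~\ref{thm:A} remains true for $\gamma=\gamma_m$ if $\inf\scal_g>-\infty$.
\item[(ii)] Let $n=m-1$, let $a>0$ and let $g_{\T^n}$ be flat. Then $\T^n\times\R$ is area enlargeable, the metric $g_a=dt^2+e^{2at^2}g_{\T^n}$ is complete, and
\[
\Lambda_\gamma(g_a)=na(1-4\gamma)+a\sqrt{n(n-4m\gamma)}>0\qquad\text{for }\gamma\le\gamma_m,
\]
while $\Lambda_\gamma(g_a)=-\infty$ for $\gamma>\gamma_m$.
\end{enumerate}
\end{mainthm}

\subsection*{Relation to earlier work}
The proof of Theorem~\ref{thm:A} in \cite{Liu26a}, like that of the estimate in \cite{Liu26b}, uses Callias operators on a noncompact manifold. In even dimensions their index is computed from the splitting theorem and boundary value problems of Cecchini and Zeidler \cite{CZ24}. In odd dimensions a second argument is needed, based on the spectral flow formulas of Shi \cite{Shi25} and Getzler \cite{Get93}. Wang, Wang and Xie \cite[Section~3]{WWX26} also use Callias operators and spectral flow, to obstruct positivity of $\scal+2\Delta h-\mu|dh|^2$ for $\mu>\frac{m-1}{m}$. With $\mu=4\gamma$ and $u=e^{-2\gamma h}$, this positivity reads $(-\Delta+\gamma\scal)u>0$. Thus the weighted form of Theorem~\ref{thm:A} that we prove (Theorem~\ref{thm:weighted}) is essentially theirs. What we offer is a shorter route, which differs in three places.

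First, we need no spectral flow. The constant $\gamma_m$ comes from the refined Kato inequality \cite{CGH00}, as in the work of Davaux \cite{Dav03}. She pointed out that the usual passage to $M\times\Sph^1$ (see \cite{GL83,Lla98}) gives only the constant of dimension $m+1$, and she used spectral flow for that reason. We observe that nothing is lost if the Kato inequality is applied to the Dirac operator of the slices. That operator is controlled by comparing two Lichnerowicz formulas (Lemma~\ref{lem:dirac}).

Second, we need no index theory on noncompact manifolds or on manifolds with boundary. One compactly supported, almost harmonic spinor suffices, and we find it on a closed double (Proposition~\ref{prop:spinor}). The deformation by a small potential used there is Zhang's \cite{Zha20}. So is the idea of avoiding the relative index theorem by deforming the operator on a double \cite{Zha17}.

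Third, the proof of Theorem~\ref{thm:B} in \cite{Liu26a} modifies the map to the sphere at infinity and then, following \cite{GL83,WZ22}, near the lifts of the neck. We replace both steps by composition with one self-map of the sphere (Lemma~\ref{lem:support}). Its construction borrows Liu's idea that moving values along paths costs no area. Liu's covering, glued from copies of coverings of the two summands, is obtained here as a fiber product, so there is no gluing to verify.

\subsection*{Plan of the paper}
Section~\ref{sec:prelim} contains three lemmas. Theorem~\ref{thm:A} is proved in Section~\ref{sec:A}, Theorem~\ref{thm:B} and Corollary~\ref{cor:C} in Section~\ref{sec:B}, and Theorem~\ref{thm:D} in Section~\ref{sec:D}.

\subsection*{Notation}
Manifolds are smooth, oriented, without boundary and of dimension at least two. They are connected, except possibly for coverings and doubles. Orientations, metrics and functions are lifted to coverings and products without change of notation. Each unit sphere has a base point $y_0$, and the \emph{support} of a map $f$ to a sphere is the closure of $\{f\ne y_0\}$.

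Vector bundles $E$ are Hermitian with unitary connections. We write $|R^E|$ for the pointwise maximum of the operator norm of the curvature $R^E(e,e')$ over orthonormal pairs $e,e'$. On a spin manifold, $S$ is the complex spinor bundle, $c$ is Clifford multiplication and $D$ is the Dirac operator of $S\otimes E$. We use two classical results \cite[Theorems~II.8.17 and~III.13.10]{LM89}. The Lichnerowicz formula is
\[
D^2=\nabla^*\nabla+\tfrac14\scal+\sum_{i<j}c(e_i)c(e_j)R^E(e_i,e_j).
\]
The Atiyah--Singer theorem says that, on a closed spin manifold $X$ of even dimension, $D:\Gamma(S^\pm\otimes E)\to\Gamma(S^\mp\otimes E)$ has index $\pm\int_X\widehat A(X)\ch(E)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Area enlargeability}

Let $N$ be a Riemannian $m$-manifold and let $f:N\to\Sph^m$ be smooth and locally constant outside a compact set. Its degree is $\int_Nf^*\omega$, where $\omega$ is an $m$-form of integral one. By Stokes' theorem the choice of $\omega$ does not matter. Let $\|\Lambda^2df\|$ be the pointwise norm of $df$ on two-vectors, that is, the product of the two largest singular values of $df$.

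\begin{definition}\label{def:enlargeable}
An $m$-manifold $M$ is \emph{area enlargeable} if the following holds for each metric on $M$, not necessarily complete, and each $\varepsilon>0$. Some spin covering $N$ of $M$ has a smooth map $f:N\to\Sph^m$, locally constant outside a compact set, with $\deg f\ne0$ and $\|\Lambda^2df\|\le\varepsilon$.
\end{definition}

This is the definition used in \cite{Su26,Liu26a}. We may take $N$ connected, by restricting to a component on which the degree is nonzero. Gromov and Lawson require $f$ to have compact support. The case $Z=\emptyset$ of the next lemma recovers Liu's observation that this makes no difference.

\begin{lemma}\label{lem:support}
Let $N$ be a connected Riemannian $m$-manifold, $Z\subset N$ a closed discrete set, and $f:N\to\Sph^m$ a smooth map that is locally constant outside a compact set. Then there is a smooth map $F:N\to\Sph^m$ with compact support in $N\setminus Z$ such that $\deg F=\deg f$ and $\|\Lambda^2dF\|\le2\|\Lambda^2df\|$.
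\end{lemma}

\begin{proof}
Let $K\ne\emptyset$ be a compact set whose interior contains $\supp(df)$. Since $f$ is locally constant near the compact set $\partial K$, the set $f(\partial K)$ is finite. Along a path that starts outside $K$, the map $f$ is constant until the path first meets $K$. Hence $f(N\setminus K)\subset f(\partial K)$, and $\Omega=f(N\setminus K)\cup f(Z\cap K)$ is finite.

Choose $0<r<\pi/6$ so that the closed balls of radius $3r$ about the points of $\Omega$ are disjoint. Choose a smooth function $\rho$ on $[r,3r]$, equal to $0$ near $r$ and to $t$ near $3r$, with $0\le\rho'\le2$ and $\rho(t)\le t$. For $y\in\Omega$, let $\alpha_y:[0,r]\to\Sph^m$ be a smooth path equal to $y_0$ near $0$ and to $y$ near $r$. Define a smooth map $q:\Sph^m\to\Sph^m$ to be the identity outside the balls and, for unit vectors $v\in T_y\Sph^m$, by
\[
q(\exp_ytv)=
\begin{cases}
\alpha_y(t),&0\le t\le r,\\
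\exp_y(\rho(t)v),&r\le t\le3r.
\end{cases}
\]
For $t\le r$ the rank of $dq$ is at most one. For $t\ge r$ its singular values are $\rho'\le2$, once, and $\sin\rho/\sin t\le1$. Thus $\|\Lambda^2dq\|\le2$. The paths have measure zero, so some point lies outside all the balls and paths. That point is its own only preimage, and $q$ is the identity near it. Thus $\deg q=1$. Finally, $q=y_0$ on a neighborhood of $\Omega$, so the support of $F=q\circ f$ lies in $K\setminus Z$.
\end{proof}

\subsection{Passing to coverings}

For a smooth function $V>0$ on a Riemannian manifold, consider the condition
\begin{equation}\label{eq:positive}
Q_\gamma(u)\ge\int Vu^2\qquad\text{for all compactly supported Lipschitz functions }u.
\end{equation}
By smoothing, it is enough to test it on smooth $u$. The following argument is standard; compare \cite{BMP18,Liu26a}.

\begin{lemma}\label{lem:cover}
If \eqref{eq:positive} holds on $M$, then it holds on every Riemannian covering $\pi:N\to M$.
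\end{lemma}

\begin{proof}
Given a test function $v$ on $N$, let $u(x)=\bigl(\sum_{\pi(y)=x}v(y)^2\bigr)^{1/2}$. Over a small ball only finitely many sheets meet $\supp v$. Hence $u$ is Lipschitz with compact support, and $|du|^2(x)\le\sum_{\pi(y)=x}|dv|^2(y)$ almost everywhere by the Cauchy--Schwarz inequality. Therefore $Q_\gamma(v)\ge Q_\gamma(u)\ge\int_MVu^2=\int_NVv^2$.
\end{proof}

\subsection{A Dirac estimate along slices}

In the next lemma the threshold is $\gamma_m$ even when $Y$ has dimension $m+1$.

\begin{lemma}\label{lem:dirac}
Let $N$ be a Riemannian spin $m$-manifold satisfying \eqref{eq:positive} with $\gamma>\gamma_m$. Let $Y$ be either $N$ or the Riemannian product of $N$ with a circle of any length. There is a constant $C$, depending only on $m$ and $\gamma$, such that
\[
\int_YV|s|^2\le C\int_Y\bigl(|Ds|^2+|R^E|\,|s|^2\bigr)
\]
for every bundle $E\to Y$ and every $s\in C_c^\infty(Y,S\otimes E)$.
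\end{lemma}

\begin{proof}
Let $e_1,\dots,e_m$ denote an orthonormal frame tangent to $N$. Write $d'$ and $\nabla'$ for derivatives in these directions, and put $D'=\sum_{i=1}^mc(e_i)\nabla_i$. On a slice $N\times\{t\}$ the operator $D'$ is the sum of two copies, with opposite signs, of the twisted Dirac operator of the slice. If $Y=N$, there is one slice and $D'=D$. Set
\[
I=\int_Y\Bigl(|\nabla's|^2+\frac{\scal}4|s|^2\Bigr),\qquad J=m^2\int_Y|R^E|\,|s|^2.
\]
The manifolds $Y$ and $N$ have the same scalar curvature, and $|\nabla's|\le|\nabla s|$. So the Lichnerowicz formulas on $Y$ and on the slices give, respectively,
\begin{equation}\label{eq:two}
I\le\|Ds\|_{L^2}^2+J,\qquad\|D's\|_{L^2}^2\le I+J.
\end{equation}

Since $\frac1{4\gamma}<1+\frac1{m-1}$, we can fix $A>0$ with $\frac1{4\gamma}\le1+\frac1{m-1+1/A}$. At a point where $s\ne0$, choose the frame so that $\bigl|d'|s|\bigr|=e_1(|s|)\le|\nabla_1s|$. The identity $c(e_1)\nabla_1s=D's-\sum_{i=2}^mc(e_i)\nabla_is$ and the Cauchy--Schwarz inequality give
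\[
\frac{|\nabla_1s|^2}{m-1+1/A}\le A|D's|^2+\sum_{i=2}^m|\nabla_is|^2 .
\]
Adding $|\nabla_1s|^2$ to both sides yields the Kato inequality
\[
\frac1{4\gamma}\bigl|d'|s|\bigr|^2\le A|D's|^2+|\nabla's|^2 .
\]
It also holds almost everywhere on $\{s=0\}$, because $d'|s|$ vanishes almost everywhere there. Now apply \eqref{eq:positive} to $|s|$ on each slice, integrate over the slices, and use \eqref{eq:two}:
\[
\frac1{4\gamma}\int_YV|s|^2\le I+A\|D's\|_{L^2}^2\le(1+A)\bigl(\|Ds\|_{L^2}^2+2J\bigr).\qedhere
\]
\end{proof}

\section{The spectral obstruction}\label{sec:A}

We first produce a spinor on which to test Lemma~\ref{lem:dirac}. This step involves no curvature assumption. For each even $n$, fix a bundle $E_0\to\Sph^n$ with $\int_{\Sph^n}\ch(E_0)\ne0$, for example a half-spinor bundle. Given a map $F$ to $\Sph^n$, let $E_1=F^*E_0$ and let $E_2$ be the pullback of $E_0$ by the constant map $y_0$. Then $E_2$ is flat, and outside $\supp F$ the two are the same bundle with the same connection.

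\begin{proposition}\label{prop:spinor}
Let $Y$ be a complete spin manifold of even dimension $n$, let $F:Y\to\Sph^n$ be smooth with compact support and nonzero degree, and let $E=E_1\oplus E_2$. For every continuous function $V>0$ on $Y$ there is a nonzero $s\in C_c^\infty(Y,S\otimes E)$ with
\[
\int_Y|Ds|^2\le\int_YV|s|^2 .
\]
\end{proposition}

\begin{proof}
Choose a smooth $\varphi:Y\to[0,1]$ that vanishes near $\supp F$ and equals $1$ outside a compact set $K$. Put $\psi=\delta\varphi$, with $\delta>0$ so small that $|d\psi|\le V/2$. By completeness there is a compactly supported smooth $\chi:Y\to[0,1]$ with $\chi=1$ near $K$ and $|d\chi|\le\delta$. Then $|d\chi|\le\psi$ everywhere.

If $Y$ is closed, let $X=Y$. Otherwise let $X$ be the double of a compact smooth domain containing $\supp\chi$ in its interior, with any metric that agrees with that of $Y$ near $\supp\chi$. Then $X$ is a closed spin manifold. Extend $F$ to $X$ by $y_0$, and $\psi$ by $\delta$. Since $\psi$ vanishes near $\supp F$, multiplication by $\psi$ defines smooth bundle maps $E_1\to E_2$ and $E_2\to E_1$. Consider the elliptic operators on $X$ given by
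\[
P^\pm(a,b)=(Da-\psi b,\;Db+\psi a),\qquad a\in\Gamma(S^\pm\otimes E_1),\quad b\in\Gamma(S^\mp\otimes E_2).
\]
Terms of order zero do not affect the index, and the class $\ch(E_0)-\operatorname{rk}E_0$ lies in $H^n(\Sph^n)$. Hence the Atiyah--Singer theorem gives
\[
\ind P^\pm=\pm\int_X\widehat A(X)\bigl(\ch(E_1)-\ch(E_2)\bigr)=\pm\deg F\int_{\Sph^n}\ch(E_0).
\]
One of these two numbers is positive. So there is a nonzero smooth section $\sigma=(a,b)$ of $S\otimes E$ over $X$ with $Da=\psi b$ and $Db=-\psi a$. In particular $|D\sigma|=\psi|\sigma|$.

Let $s=\chi\sigma$, regarded as a section over $Y$. We integrate by parts and use that $d\psi$ is supported in $K$, where $s=\sigma$:
\begin{equation}\label{eq:mass}
\begin{aligned}
\int_X\psi^2|\sigma|^2&=\operatorname{Re}\int_X\bigl(\langle Da,\psi b\rangle-\langle a,\psi Db\rangle\bigr)
=\operatorname{Re}\int_X\langle a,c(d\psi)b\rangle\\
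&\le\frac12\int_K|d\psi|\,|\sigma|^2\le\frac14\int_YV|s|^2 .
\end{aligned}
\end{equation}
If $s$ were zero, then $\sigma$ would vanish on $K$, and by \eqref{eq:mass} also outside $K$, where $\psi=\delta$. Thus $s\ne0$. Finally $|Ds|\le\chi|D\sigma|+|d\chi|\,|\sigma|\le2\psi|\sigma|$ on $\supp\chi$, and \eqref{eq:mass} gives the required bound.
\end{proof}

\begin{theorem}\label{thm:weighted}
Let $g$ be a complete metric on an area enlargeable $m$-manifold $M$, and let $\gamma>\gamma_m$. Then \eqref{eq:positive} fails for every smooth function $V>0$.
\end{theorem}

\begin{proof}
Suppose that \eqref{eq:positive} holds, and let $\varepsilon>0$. Apply Definition~\ref{def:enlargeable} and Lemma~\ref{lem:support} to the metric $Vg$; this rescaling is the device of \cite{GL83}. We obtain a connected spin covering $N$ and a map $f:N\to\Sph^m$ with compact support and nonzero degree such that $\|\Lambda^2df\|\le\varepsilon V$ with respect to $g$. The manifold $(N,g)$ is complete, and it satisfies \eqref{eq:positive} by Lemma~\ref{lem:cover}.

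If $m$ is even, put $Y=N$ and $F=f$. If $m$ is odd, fix a smooth map $\kappa:\Sph^m\times\Sph^1\to\Sph^{m+1}$ of degree one that sends $\{y_0\}\times\Sph^1$ to the base point, by collapsing the complement of a small ball. Put
\[
Y=N\times(\R/2\pi L\Z),\qquad F(x,t)=\kappa\bigl(f(x),e^{it/L}\bigr).
\]
As $df$ has compact support, we can take $L$ so large that $\|df\|/L\le\varepsilon V$. Then the map $(x,t)\mapsto(f(x),e^{it/L})$ multiplies areas by at most $\varepsilon V$.

In both cases $Y$ is complete, spin and of even dimension, and $F$ has compact support and nonzero degree. Moreover the bundle $E=E_1\oplus E_2$ satisfies $|R^E|\le C'\varepsilon V$, where $C'$ depends only on $E_0$ and $\kappa$. Let $s\ne0$ be given by Proposition~\ref{prop:spinor} for the function $\varepsilon V$. By Lemma~\ref{lem:dirac},
\[
\int_YV|s|^2\le C(1+C')\,\varepsilon\int_YV|s|^2 .
\]
Since $C$ and $C'$ do not depend on $\varepsilon$, this is false for small $\varepsilon$.
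\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $\Lambda_\gamma(g)>0$, then \eqref{eq:positive} holds with the constant function $V=\Lambda_\gamma(g)$. This contradicts Theorem~\ref{thm:weighted}.
\end{proof}

\section{Connected sums}\label{sec:B}

Write $M=M_1\#M_2=W_1\cup W_2$. Here $W_i$ is the complement in $M_i$ of the open unit ball of a chart centered at a point $p_i$, and $W_1\cap W_2\cong\Sph^{m-1}$.

We use the usual pinch maps $h_i:M\to M_i$. Let $\lambda$ be a smooth nondecreasing function on $[0,\infty)$ that vanishes exactly on $[0,1]$ and equals $1$ outside a slightly larger interval. On $W_i$, let $h_i(z)=\lambda(|z|)z$ in the chart, and let $h_i$ be the inclusion elsewhere. On the other piece let $h_i=p_i$. Then $h_i$ is smooth, and $h_i|_{W_i}$ is homotopic to the inclusion $W_i\subset M_i$. Moreover $h_i$ restricts to an orientation-preserving diffeomorphism $\operatorname{int}W_i\to M_i\setminus\{p_i\}$.

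\begin{proof}[Proof of Theorem~\ref{thm:B}]
An oriented manifold is spin exactly when its Stiefel--Whitney class $w_2$ vanishes. This always holds for surfaces, so we assume $m\ge3$ whenever we check that a manifold is spin. The implication (iii)$\Rightarrow$(ii) is trivial.

\emph{(i)$\Rightarrow$(iii).} By the Hurewicz and universal coefficient theorems, classes in $H^2(\,\cdot\,;\Z/2)$ of a simply connected manifold are detected by maps from $\Sph^2$. So it suffices to show that $\alpha^*w_2(M_2)=0$ for every $\alpha:\Sph^2\to M_2$. As $m\ge3$, we can deform $\alpha$ off $p_2$, and then into $W_2$. It then lifts to a spin covering of $M$, which exists by (i). Hence $\alpha^*w_2(M_2)=\alpha^*w_2(M)=0$.

\emph{(ii)$\Rightarrow$(i).} Let $g$ be a metric on $M$. Choose a metric $g_1$ on $M_1$ that agrees with $g$ outside a compact neighborhood of the removed ball. The differential $dh_1$ vanishes on $W_2$ and is isometric on $W_1$ outside a compact set. Hence $\ell=\sup_M\|dh_1\|$ is finite.

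Let $\varepsilon>0$. By Definition~\ref{def:enlargeable} and Lemma~\ref{lem:support}, there are a spin covering $\pi_1:N_1\to M_1$ and a map $f:N_1\to\Sph^m$ of nonzero degree, with $\|\Lambda^2df\|\le\varepsilon$ for $g_1$, whose support is a compact subset of $U=N_1\setminus\pi_1^{-1}(p_1)$. Let $\pi_2:N_2\to M_2$ be a spin covering. Pulling back $\pi_1\times\pi_2$ by $(h_1,h_2)$ gives a covering $\pi:N\to M$, where
\[
N=\{(x,z_1,z_2)\in M\times N_1\times N_2:\ h_1(x)=\pi_1(z_1),\ h_2(x)=\pi_2(z_2)\}.
\]

We check that $N$ is spin. Since $H^1(\Sph^{m-1};\Z/2)=0$, the Mayer--Vietoris sequence shows that a class in $H^2(M;\Z/2)$ is determined by its restrictions to $W_1$ and $W_2$. Therefore
\[
w_2(M)=h_1^*w_2(M_1)+h_2^*w_2(M_2).
\]
Each $h_i\circ\pi$ factors through $\pi_i$, and $\pi_i^*w_2(M_i)=0$. Hence $w_2(N)=\pi^*w_2(M)=0$.

Now fix $z_2\in\pi_2^{-1}(p_2)$ and define
\[
j:U\to N,\qquad j(z)=\bigl(h_1^{-1}(\pi_1(z)),\,z,\,z_2\bigr).
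\]
This is an injective lift of the local diffeomorphism $h_1^{-1}\circ\pi_1$. It is therefore an orientation-preserving diffeomorphism onto an open set, and $\|d(j^{-1})\|\le\ell$. The map $f\circ j^{-1}$ has compact support in $j(U)$, so it extends by $y_0$ to a smooth map $F:N\to\Sph^m$ with compact support. We have $\deg F=\deg f\ne0$ and $\|\Lambda^2dF\|\le\ell^2\varepsilon$. As $\ell$ does not depend on $\varepsilon$, this proves (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
The connected sum is area enlargeable by Theorem~\ref{thm:B}. If $\scal_g>0$, then \eqref{eq:positive} holds with $\gamma=1$ and $V=\scal_g$, which Theorem~\ref{thm:weighted} forbids. The other two assertions are Theorems~\ref{thm:A} and~\ref{thm:D}(i).
\end{proof}

\section{The endpoint and sharpness}\label{sec:D}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
(i) For $\delta>0$, Theorem~\ref{thm:A} gives $\Lambda_{\gamma_m}(g)+\delta\inf\scal_g\le\Lambda_{\gamma_m+\delta}(g)\le0$. Let $\delta\to0$.

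(ii) Area enlargeability of $\T^n\times\R$ is classical \cite{GL83}. To see it, take $f:\R^n\times\R\to\Sph^m$ of degree one supported in the unit cube. Any metric on $\T^n\times\R$ is comparable to the flat one on $\T^n\times[0,1]$. So on the universal covering the maps $(x,t)\mapsto f(x/L,t)$ multiply areas by $O(1/L)$.

The metric $g_a$ is complete because it dominates the product metric. Its scalar curvature is $-4na-4nma^2t^2$ and its volume density is $e^{nat^2}$. The substitution $u=e^{-nat^2/2}v$ turns $\int u^2$ into the integral of $v^2$ for the product measure. After an integration by parts it turns $Q_\gamma(u)$ into
\[
\int_{\T^n\times\R}\Bigl(|\partial_tv|^2+e^{-2at^2}|d_{\T^n}v|^2+\bigl(na^2(n-4m\gamma)t^2+na(1-4\gamma)\bigr)v^2\Bigr)\,dx\,dt .
\]
The middle term is nonnegative and vanishes when $v$ depends only on $t$. Hence $\Lambda_\gamma(g_a)-na(1-4\gamma)$ is the infimum of the Rayleigh quotient of $-\partial_t^2+kt^2$ on $C_c^\infty(\R)$, where $k=na^2(n-4m\gamma)$. This infimum is $\sqrt k$ if $k\ge0$ and $-\infty$ if $k<0$. Positivity for $\gamma\le\gamma_m$ follows from $\gamma_m<\frac14$.
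\end{proof}

\begin{thebibliography}{WWX26}

\bibitem[BMP18]{BMP18} W.~Ballmann, H.~Matthiesen and P.~Polymerakis, On the bottom of spectra under coverings, \emph{Math.\ Z.} \textbf{288} (2018), 1029--1036.

\bibitem[CGH00]{CGH00} D.~M.~J.~Calderbank, P.~Gauduchon and M.~Herzlich, Refined Kato inequalities and conformal weights in Riemannian geometry, \emph{J.\ Funct.\ Anal.} \textbf{173} (2000), 214--255.

\bibitem[CZ24]{CZ24} S.~Cecchini and R.~Zeidler, Scalar and mean curvature comparison via the Dirac operator, \emph{Geom.\ Topol.} \textbf{28} (2024), 1167--1212.

\bibitem[CS26]{CS26} X.~Chai and Y.~Sun, Some rigidity theorems for spectral curvature bounds, preprint, arXiv:2604.04052 (2026).

\bibitem[CL24]{CL24} O.~Chodosh and C.~Li, Generalized soap bubbles and the topology of manifolds with positive scalar curvature, \emph{Ann.\ of Math.\ (2)} \textbf{199} (2024), 707--740.

\bibitem[Dav03]{Dav03} H.~Davaux, An optimal inequality between scalar curvature and spectrum of the Laplacian, \emph{Math.\ Ann.} \textbf{327} (2003), 271--292.

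\bibitem[Get93]{Get93} E.~Getzler, The odd Chern character in cyclic homology and spectral flow, \emph{Topology} \textbf{32} (1993), 489--507.

\bibitem[GL80]{GL80} M.~Gromov and H.~B.~Lawson, Spin and scalar curvature in the presence of a fundamental group.~I, \emph{Ann.\ of Math.\ (2)} \textbf{111} (1980), 209--230.

\bibitem[GL83]{GL83} M.~Gromov and H.~B.~Lawson, Positive scalar curvature and the Dirac operator on complete Riemannian manifolds, \emph{Inst.\ Hautes \'Etudes Sci.\ Publ.\ Math.} \textbf{58} (1983), 83--196.

\bibitem[LM89]{LM89} H.~B.~Lawson and M.-L.~Michelsohn, \emph{Spin geometry}, Princeton University Press, Princeton, 1989.

\bibitem[Liu26a]{Liu26a} D.~Liu, Spectral Geroch conjecture and noncompact area enlargeable summands, preprint, arXiv:2608.24853 (2026).

\bibitem[Liu26b]{Liu26b} D.~Liu, A sharp inequality relating scalar curvature, bottom spectrum, and the relative $\widehat A$-cowaist on complete manifolds, preprint, arXiv:2603.20864 (2026).

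\bibitem[Lla98]{Lla98} M.~Llarull, Sharp estimates and the Dirac operator, \emph{Math.\ Ann.} \textbf{310} (1998), 55--71.

\bibitem[SY79]{SY79} R.~Schoen and S.-T.~Yau, On the structure of manifolds with positive scalar curvature, \emph{Manuscripta Math.} \textbf{28} (1979), 159--183.

\bibitem[Shi25]{Shi25} P.~Shi, Spectral flow of Callias operators, odd K-cowaist, and positive scalar curvature, \emph{Adv.\ Math.} \textbf{479} (2025), Paper No.~110429.

\bibitem[Su26]{Su26} G.~Su, A remark on $\Lambda^2$-enlargeable manifolds, \emph{Sci.\ China Math.} (2026); arXiv:2510.18329.

\bibitem[WWX26]{WWX26} Jian Wang, Jinmin Wang and Z.~Xie, $L^\infty$-metrics on tori and Schoen's conjecture, preprint, arXiv:2606.21325 (2026).

\bibitem[WZ22]{WZ22} X.~Wang and W.~Zhang, On the generalized Geroch conjecture for complete spin manifolds, \emph{Chinese Ann.\ Math.\ Ser.~B} \textbf{43} (2022), 1143--1146.

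\bibitem[Zha17]{Zha17} W.~Zhang, Positive scalar curvature on foliations: the enlargeability, arXiv:1703.04313 (2017).

\bibitem[Zha20]{Zha20} W.~Zhang, Nonnegative scalar curvature and area decreasing maps, \emph{SIGMA} \textbf{16} (2020), Paper No.~033.

\end{thebibliography}
\end{document}
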